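\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Quasilinear standing waves in spectral gaps]{Standing waves for quasilinear Schr\"odinger equations with frequencies in spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We look for decaying solutions of
\[
-\Delta u+V(x)u-u\Delta(u^{2})=\omega u+g(u)\quad\text{in }\R^N,
\]
where $V$ is merely bounded and $g$ behaves at infinity like a subcritical power other than the cubic one. The negative space of $-\Delta+V-\omega$ may be infinite dimensional, and neither compactness nor a linking geometry is available. For generic $V$, every frequency $\omega$ outside the spectrum carries an unbounded sequence of solutions, whether or not $g$ is odd. The same holds almost surely for a periodic potential with arbitrarily weak disorder. For any periodic potential, almost every frequency in each gap carries a nontrivial solution. Neither ``generic'' nor ``almost every'' can be dropped.
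\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{e1}
-\Delta u+V(x)u-u\Delta(u^{2})=\omega u+g(u),\qquad x\in\R^N,\quad N\ge1.
\end{equation}
When $g(u)=\bar g(u^2)u$, its solutions are the profiles of the standing waves $\psi=\mathrm e^{-i\omega t}u$ of
\[
i\partial_t\psi=-\Delta\psi+V(x)\psi-\psi\Delta(|\psi|^2)-\bar g(|\psi|^2)\psi,
\]
a model for superfluid films \cite{Ku} and for self-trapped electrons in lattices \cite{BEPZ}. With $G(t)=\int_0^tg$, the formal action is
\[
J(u)=\frac12\int\big(|\nabla u|^2+(V-\omega)u^2\big)+\int u^2|\nabla u|^2-\int G(u).
\]
Liu-Wang-Wang \cite{LWW} and Colin-Jeanjean \cite{CJ} found a substitution $u=f(v)$ that makes the problem semilinear. Most of the resulting literature assumes that $\omega$ lies below the spectrum $\Sigma(V)$ of $-\Delta+V$, so that $0$ is a local minimizer. For periodic potentials see \cite{FS,SV}.

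Liu and Zhou \cite{LZ} were the first to treat higher frequencies. Their potentials are confining, so $\Sigma(V)$ is discrete. They observed that $J\circ f$ has a local linking at the origin, and compared its critical groups at zero and at infinity. For $4$-superlinear $g$ this gives a nontrivial solution at every $\omega\notin\Sigma(V)$. For odd $g$ they also obtained an unbounded sequence of solutions. See \cite{YLL} for a later result on indefinite potentials.

In a crystal, or in any other extended medium, $V$ is bounded and the frequencies in question lie in gaps of the essential spectrum. The negative space is then infinite dimensional, all critical groups at zero vanish, and compactness is lost. For periodic semilinear equations these difficulties were overcome by linking arguments, see Kryszewski-Szulkin \cite{KS} and Pankov \cite{Pa}. Those arguments need the nonquadratic part of the action to have a sign, which $\int u^2|\nabla u|^2-\int G(u)$ does not have in general. The sign-changing case was left open in \cite{Pa} even for periodic semilinear equations, and the results of \cite{BB,Bi,CWX} on it restrict the size of the defocusing term. We know of no existence result for \eqref{e1} above the bottom of the essential spectrum.

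Our aim is to treat arbitrary bounded potentials. Let $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ if $N\le2$. The hypotheses are as follows.
\begin{itemize}
\item[$(V)$] $V\in L^\infty(\R^N)$.
\item[$(g_0)$] $g\in C(\R)$ and $g(t)=o(t)$ as $t\to0$.
\item[$(g_1)$] There are $p\in(2,2\cdot2^*)\setminus\{4\}$ and $b_\pm>0$ with $g(t)/(|t|^{p-2}t)\to b_\pm$ as $t\to\pm\infty$.
\item[$(g_2)$] $g\in C^1(\R)\cap C^2(\R\setminus\{0\})$.
\end{itemize}
The model case is $g(t)=|t|^{p-2}t$. No oddness, monotonicity or global sign condition is imposed, and the range $p<4$ is allowed.

By a solution we mean a weak solution in $H^1\cap L^\infty$. We write $|\cdot|_s$ for the $L^s$-norm and $\mathcal H(V)$ for the weak$^*$ closure in $L^\infty$ of the set of translates of $V$. Everything rests on the following existence theorem.

\begin{thm}\label{t1}
Assume $(V)$, $(g_0)$ and $(g_1)$. For almost every $\omega\in\R\setminus\Sigma(V)$ there is $W\in\mathcal H(V)$ such that \eqref{e1}, with $W$ in place of $V$, has a nontrivial solution. In particular, if $V$ is $\mathbb Z^N$-periodic, then \eqref{e1} itself has a nontrivial solution for almost every $\omega\notin\Sigma(V)$.
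\end{thm}

Our main result concerns all frequencies at once and the potential itself. Let $\mathcal P$ be a closed subspace of $L^\infty(\R^N)$ that contains either $C_c(\R^N)$ or all continuous periodic functions with integer periods. Examples are $L^\infty$, the bounded continuous functions, those vanishing at infinity, and the almost periodic or limit periodic ones.

\begin{thm}\label{t2}
Assume $(g_0)$--$(g_2)$ and let $V_0\in L^\infty(\R^N)$. For all $P$ in a residual subset of $\mathcal P$, the potential $V=V_0+P$ has the following property:
\begin{itemize}
\item[$(*)$] for every $\omega\in\R\setminus\Sigma(V)$, problem \eqref{e1} has solutions $u_n$ with $|u_n|_2\to\infty$.
\end{itemize}
\end{thm}

\begin{thm}\label{t3}
Assume $(g_0)$--$(g_2)$. Let $V_0\in L^\infty(\R^N)$ be $\mathbb Z^N$-periodic and let $\epsilon>0$. Let $\xi_j$, $j\in\mathbb Z^N$, be independent random elements of $C([0,1]^N)$ whose common law has the closed ball of radius $\epsilon$ as its support. Put $V(x)=V_0(x)+\xi_j(x-j)$ on $j+[0,1)^N$. Then $(*)$ holds almost surely.
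\end{thm}

\begin{rem}
Some potentials and frequencies must be excluded. If $V$ and $\partial_1V>0$ are bounded and continuous, multiplying \eqref{e1} by $\partial_1u$ as in \cite{EL} gives $\int\partial_1V\,u^2=0$. So there is no nontrivial solution at any frequency.

Next take $N=1$, $V\equiv1$, $\omega=0$ and $g(t)=6t^3-9t^5+4t^7$. A solution satisfies $(1+2u^2)\dot u^2=u^2(1-u^2)^3$. If $u\ne0$, then $|u|=1$ and $\dot u=0$ at a maximum point of $|u|$. Since $\pm1$ solve the differential equation, $u$ is constant, which is impossible.
\end{rem}

\begin{rem}
Our method does not cover $p=4$, or nonlinearities that only satisfy the Ambrosetti-Rabinowitz condition. We do not know whether exceptional frequencies occur for a periodic potential and a pure power.
\end{rem}

As in \cite{LZ}, we start from a local linking \cite{LW}. The new point is to control how far the topology created at the origin can persist. After a one-sided truncation at height $M$, every cycle in a sublevel set can be filled at a cost $K$ that does not depend on its dimension. Hence the origin is cancelled, from above or from below, within distance about $K$ of the level $0$. A solution reaching height $M$ needs much more energy than $K$, so the truncation can be removed. Compactness comes from a slowly growing weight on the whole integrand, which changes the equation only by a small drift.

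The cost $K$ is an analogue of Usher's boundary depth \cite{Us}, and we estimate it by a test function argument in the manner of Kaplan \cite{Ka}. The mass is bounded by the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{Je}. The gluing in Section 4 is of the familiar type \cite{An,CZR}. Generic multiplicity for positive definite semilinear equations was proved by Alessio-Caldiroli-Montecchiari \cite{ACM}.

Section 2 contains the change of variables, the truncation and the estimate that removes it. Theorem \ref{t1} is proved in Section 3, and Theorems \ref{t2} and \ref{t3} in Section 4.

\section{Variational reformulation and truncation}

Let $f$ solve $\dot f=(1+2f^2)^{-1/2}$, $f(0)=0$, and put
\[
k=f\dot f,\qquad h=g(f)\dot f,\qquad q=p/2\in(1,2^*)\setminus\{2\}.
\]
By \cite{CJ}, $u=f(v)$ solves \eqref{e1} exactly when $v\in H^1\cap L^\infty$ solves
\begin{equation}\label{dual}
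-\Delta v+(V-\omega)k(v)=h(v).
\end{equation}
The following facts come directly from the equation for $f$ and from $(g_0)$, $(g_1)$; compare \cite[Proposition 2.1]{LZ}.

\begin{prop}\label{p1}
\begin{enumerate}
\item $f$ is odd, smooth and $1$-Lipschitz, $f^2(t)\ge c\min\{t^2,|t|\}$, and $f^2(t)/|t|\to\sqrt2$ as $|t|\to\infty$.
\item $k$ is bounded, $0\le tk(t)\le f^2(t)$, $k'=\dot f^4$ and $k''=-8f\dot f^7$.
\item $h(t)=o(t)$ as $t\to0$, and $h(t)/(|t|^{q-2}t)\to a_\pm>0$ as $t\to\pm\infty$.
\end{enumerate}
\end{prop}

We use interior elliptic estimates in this form. If $|\Delta v|\le C(1+|v|+|\nabla v|)$ in a ball of radius $2$, then the $C^{1,1/2}$-norm of $v$ in the concentric unit ball is bounded in terms of $C$ and the $H^1$-norm in the larger ball. In particular, solutions are $C^1$ and tend to $0$ at infinity.

\begin{lem}\label{hull}
If $W\in\mathcal H(V)$, then $\Sigma(W)\subset\Sigma(V)$.
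\end{lem}

\begin{proof}
If $\lambda\notin\Sigma(V)$, then $\|(-\Delta+V_n-\lambda)\phi\|_{H^{-1}}\ge c\|\phi\|_{H^1}$ for all translates $V_n$ of $V$. If $V_n\to W$ weakly$^*$, then $V_n\phi\to W\phi$ in $H^{-1}$ by Rellich's theorem. So the inequality holds for $W$, and $\lambda\notin\Sigma(W)$ by self-adjointness.
\end{proof}

Until the end of Section 3 we fix a compact interval $I$ disjoint from $\Sigma(V)$ and a number $\nu$ with $\max\{q,2\}<\nu<2^*$. Positive constants $c,C$ may depend on $N,g,V,I,\nu$. Any further dependence is shown by a subscript.

We first describe the truncated nonlinearity as it looks after rescaling. Let $\beta(t)=\frac12(|t|-1)_+^2$ and
\[
\gamma_\theta(t)=\theta\beta'(t)+\begin{cases}a_+t,&t>1,\\ a_\pm|t|^{q-2}t,&0\le\pm t\le1,\\ -a_-(2+t),&t<-1,\end{cases}
\qquad
\Lambda(t)=\begin{cases}|t|^q,&|t|\le1,\\ t^2,&|t|>1.\end{cases}
\]
Let $\Gamma_\theta(t)=\int_0^t\gamma_\theta$. Note that $\gamma_0(t)\to+\infty$ at both ends of the real line.

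\begin{lem}\label{liou}
There are $\theta_0,\kappa>0$ such that, for $|\theta|\le\theta_0$, we have $\gamma_\theta(t)\ge3\kappa|t|-C$, and $U=0$ is the only weak solution of
\[
-\Delta U=\gamma_\theta(U)\quad\text{in }\R^N,\qquad\int\big(|\nabla U|^2+\Lambda(U)\big)<\infty.
\]
\end{lem}

\begin{proof}
The lower bound is clear for small $\theta$. Also $\gamma_\theta$ has exactly one negative zero $t_\theta$, close to $-2$, and is positive to the left of it. We claim that for small $\theta$
\begin{equation}\label{sub}
\Gamma_\theta(t)>0,\qquad0\le t\gamma_\theta(t)\le\nu\Gamma_\theta(t)\qquad\text{for }t\ge t_\theta,\ t\ne0.
\end{equation}
For $|t|\le1$ we have $t\gamma_\theta=q\Gamma_\theta$. For $t>1$ we have $t\gamma_0=a_+t^2\le\max\{q,2\}\Gamma_0$, and $\theta$ contributes $O(|\theta|t^2)$. For $t_\theta\le t<-1$ we have $t\gamma_\theta\le a_-+O(|\theta|)$ and $\Gamma_\theta\ge a_-/q$. This proves \eqref{sub}.

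Let $U$ be a solution. By elliptic estimates $U$ is bounded and tends to $0$ at infinity, so $U\in L^\nu$. Testing with $(t_\theta-U)_+$ shows that $U\ge t_\theta$. Now test with $\chi(x/R)U$ and with $\chi(x/R)\,x\cdot\nabla U$, where $\chi$ is a cut-off function. The error terms vanish as $R\to\infty$, because $\nabla U\in L^2$, $\Lambda(U)\in L^1$ and $U\in L^\nu$ with $2<\nu<2^*$. We obtain
\[
N\int\Gamma_\theta(U)=\frac{N-2}2\int|\nabla U|^2=\frac{N-2}2\int U\gamma_\theta(U).
\]
Since $(N-2)\nu<2N$, this and \eqref{sub} give $U=0$.
\end{proof}

Fix $s>0$ with $s|\omega|\le\theta_0$ on $I$. For large $M$ let
\[
h_M(t)=\begin{cases}h(M)\,t/M,&t>M,\\ h(t),&|t|\le M,\\ h(-M)(2+t/M),&t<-M,\end{cases}
\]
and define
\begin{equation}\label{gam}
\gamma(x,t)=(\omega-V(x))k(t)+h_M(t)+s\omega M^{q-1}\beta'(t/M),\qquad\Gamma(x,t)=\int_0^t\gamma(x,\tau)\,d\tau.
\end{equation}
A solution of $-\Delta v=\gamma(x,v)$ with $|v|\le M$ solves \eqref{dual}. The last term in \eqref{gam} lets the frequency control the region where the truncation is active, because
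\[
\partial_\omega\Gamma(x,t)=\psi_M(t):=\tfrac12f^2(t)+sM^q\beta(t/M)\ge0.
\]
By Proposition \ref{p1}, and since $q>1$,
\begin{equation}\label{conv}
\big|M^{1-q}\gamma(x,Mt)-\gamma_{s\omega}(t)\big|\le o(1)(1+|t|)\qquad\text{as }M\to\infty,
\end{equation}
uniformly in $x$, $t$ and $\omega\in I$. The natural length and energy at height $M$ are
\[
\ell=M^{1-q/2},\qquad E=M^2\ell^{N-2}=M^q\ell^N.
\]
We have $E\ge1$ because $q<2^*$. Finally, put
\[
\Lambda_M(t)=f^2(t)+M^q\Lambda(t/M)\mathbf 1_{\{|t|\ge1\}}.
\]

\begin{lem}\label{point}
For large $M$ we have $\min\{\Lambda_M,\psi_M\}\ge c_Mt^2$, $|t\gamma|+|\Gamma|\le C\Lambda_M$, and
\begin{equation}\label{ar}
\sgn(q-2)\big(\tfrac12t\gamma-\Gamma\big)\ge c\Lambda_M-C\psi_M.
\end{equation}
\end{lem}

\begin{proof}
The first two bounds are immediate from Proposition \ref{p1}. The second one gives \eqref{ar} wherever $\Lambda_M\le C\psi_M$. This covers $|t|\le t_0$ and $|t|\ge(1+\tau)M$, for any fixed $t_0,\tau>0$.

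Choose $t_0\ge1$ so that $\sgn(q-2)\big(\frac12th(t)-\int_0^th\big)\ge c|t|^q$ for $|t|\ge t_0$. The terms containing $\omega-V$ are $O(f^2)$, so \eqref{ar} holds for $t_0\le|t|\le M$.

At $t=\pm1$ we have $\sgn(q-2)(\frac12t\gamma_\theta-\Gamma_\theta)=|\frac12-\frac1q|a_\pm$. For small $\tau$ this function stays above a positive constant on $1\le|t|\le1+\tau$. Hence \eqref{conv} gives \eqref{ar} in the remaining range.
\end{proof}

Inequality \eqref{ar} is the only place where $p\ne4$ is used.

\begin{lem}\label{remove}
For every $L>0$ there is $M_L$ with the following property. Let $M\ge M_L$ and $\omega\in I$, and let $v\in H^1$ solve $-\Delta v=\gamma(x,v)$, with $V$ replaced by any $W\in\mathcal H(V)$. If
\[
\int\big(|\nabla v|^2+\Lambda_M(v)\big)\le LE,
\]
then $|v|\le M$.
\end{lem}

\begin{proof}
Otherwise there are $M_n\to\infty$, $\omega_n\to\omega$, solutions $v_n$ and points $y_n$ with $|v_n(y_n)|>M_n$. The functions $U_n(x)=v_n(y_n+\ell_nx)/M_n$ satisfy
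\[
\int|\nabla U_n|^2+\int_{\{|U_n|\ge1/M_n\}}\Lambda(U_n)\le L,\qquad|U_n(0)|>1.
\]
Since $|W|_\infty\le|V|_\infty$, \eqref{conv} holds uniformly for these potentials. By elliptic estimates a subsequence converges in $C^1_{\rm loc}$ to a solution of $-\Delta U=\gamma_{s\omega}(U)$ with $|U(0)|\ge1$. Fatou's lemma gives $\int(|\nabla U|^2+\Lambda(U))\le L$, contrary to Lemma \ref{liou}.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Let $\langle x\rangle=(1+|x|^2)^{1/2}$ and $w=\mathrm e^{\varepsilon\langle x\rangle}$, with $0<\varepsilon\le\varepsilon_M$ small. We work in the Hilbert space
\[
X=\{v: w^{1/2}v\in H^1\},\qquad\|v\|^2=\int w\big(|\nabla v|^2+v^2\big).
\]
This norm is equivalent to $\|w^{1/2}v\|_{H^1}$, uniformly in $\varepsilon$. Since
\[
\int w|v|^\nu=\int w^{1-\nu/2}|w^{1/2}v|^\nu,
\]
the embedding $X\hookrightarrow L^\nu(w\,dx)$ is compact, with norm bounded independently of $\varepsilon$. As $|\gamma|\le C_M|t|$, the functionals
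\[
\Phi_\omega(v)=\int w\Big(\frac12|\nabla v|^2-\Gamma(x,v)\Big),\qquad\Psi(v)=\int w\,\psi_M(v)
\]
are of class $C^1$ on $X$. They satisfy
\begin{equation}\label{mono}
\Phi_{\omega-t}=\Phi_\omega+t\Psi,\qquad\Psi\ge0.
\end{equation}

Let $E^-$ and $E^+$ be the spectral subspaces of $-\Delta+V$ in $H^1$ that correspond to the spectrum below and above $I$. Put $X^\pm=w^{-1/2}E^\pm$. Then $X=X^-\oplus X^+$, the projections $v\mapsto v^\pm$ are bounded uniformly in $\varepsilon$, and none of this depends on $\omega\in I$. Let $B_r$ be the closed ball of radius $r$ in $X$.

\begin{lem}\label{link}
There are $r,c_M>0$ and $\delta\in(0,1]$, depending on $M$ but not on small $\varepsilon$ or on $\omega\in I$, such that:
\begin{enumerate}
\item $\pm\Phi_\omega\ge0$ on $X^\pm\cap B_r$, and $\pm\Phi_\omega\ge3\delta$ on $X^\pm\cap\partial B_r$;
\item if $v\ne0$ and $\langle\Phi_\omega'(v),v^+-v^-\rangle=0$, then $\int w|v|^\nu\ge c_M$ and $|v|_\infty\ge c_M$.
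\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathfrak B(v,\phi)=\int w(\nabla v\cdot\nabla\phi+(V-\omega)v\phi)$. Since $|\nabla w|\le\varepsilon w$, this form differs by $O(\varepsilon)\|v\|\|\phi\|$ from the form of $-\Delta+V-\omega$ evaluated at $w^{1/2}v$ and $w^{1/2}\phi$. Hence, for small $\varepsilon$,
\begin{equation}\label{gap}
\mathfrak B(v,v^+-v^-)\ge c\|v\|^2.
\end{equation}
For each $\tau>0$ we have
\[
|\gamma(x,t)-(\omega-V)t|\le\tau|t|+C_{M,\tau}|t|^{\nu-1}.
\]
Thus $\Phi_\omega(v)=\frac12\mathfrak B(v,v)+o(\|v\|^2)$ as $v\to0$, uniformly in $\varepsilon$ and $\omega$, and (1) follows from \eqref{gap}.

For (2), use \eqref{gap} with a small $\tau$ to get
\[
\|v\|^2\le C_M\int w|v|^{\nu-1}|v^+-v^-|.
\]
The right side is at most $C_M|v|_\infty^{\nu-2}\|v\|^2$, which bounds $|v|_\infty$ from below. With $y=(\int w|v|^\nu)^{1/\nu}$, it is also at most $C_My^{\nu-1}\|v\|$. So $y\le C\|v\|\le C_My^{\nu-1}$.
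\end{proof}

The next lemma takes the place of the computation of critical groups at infinity. It matters that $v$ is arbitrary and that $C_0$ does not depend on $M$.

\begin{lem}\label{dir}
There is $C_0$ such that, for large $M$ and small $\varepsilon$, some $\varphi\in X$ satisfies
\[
\Phi_\omega(v+t\varphi)\le\Phi_\omega(v)+K,\qquad K:=C_0E,
\]
for all $v\in X$, $t\ge0$ and $\omega\in I$. Moreover $\Phi_\omega(v+t\varphi)\to-\infty$ as $t\to\infty$, uniformly for $v$ in bounded sets.
\end{lem}

\begin{proof}
By Lemma \ref{liou} and \eqref{conv},
\[
\gamma(x,t)\ge\ell^{-2}(2\kappa|t|-CM).
\]
Let $\varphi=M\mathrm e^{-\mu\langle x/\ell\rangle}$, where $\mu>0$ is fixed with $N\mu+2\mu^2\le\kappa$. For $\varepsilon\le\min\{1,\mu/(2\ell)\}$ we have $\varphi\in X$ and
\[
|\operatorname{div}(w\nabla\varphi)|\le\kappa\ell^{-2}w\varphi,\qquad\int w\varphi\le CM\ell^N,\qquad\int w\varphi^2\ge cM^2\ell^N.
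\]
Put $z=v+t\varphi$ and $y(t)=\int w\varphi z$. Then
\begin{align*}
\frac d{dt}\Phi_\omega(v+t\varphi)&=-\int z\operatorname{div}(w\nabla\varphi)-\int w\gamma(x,z)\varphi\\
&\le\ell^{-2}\int w\varphi\,(CM-\kappa|z|)\le CE-\kappa\ell^{-2}|y(t)|.
\end{align*}
The function $\ell^{-2}y$ is affine, with slope at least $cE$. So the right side is positive only on an interval of length at most $C$, and there it is at most $CE$. It tends to $-\infty$ uniformly for bounded $v$. Both claims follow.
\end{proof}

Now let $Y^\pm\subset X^\pm$ be finite dimensional subspaces with $\varphi^\pm\in Y^\pm$. Put $Y=Y^-\oplus Y^+$ and $d=\dim Y^-$. We use singular chains in $Y$ with coefficients in $\mathbb Z_2$, and write $|A|$ for the support of a chain $A$. A $0$-cycle is required to consist of an even number of points.

\begin{lem}\label{fill}
Every cycle in $Y\cap\{\Phi_\omega\le a\}$ bounds a chain in $Y\cap\{\Phi_\omega\le a+K\}$.
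\end{lem}

\begin{proof}
Translate the cycle $Z$ by $t\varphi$, $0\le t\le T$. This homotopy stays in $\{\Phi_\omega\le a+K\}$. For large $T$ the convex hull of $|Z|+T\varphi$ lies in $\{\Phi_\omega\le a\}$, and the translated cycle bounds in this convex set.
\end{proof}

Let $D$ be a $d$-chain that represents the ball $Y^-\cap B_r$, with $|\partial D|\subset\partial B_r$. Let $\mathcal A_\omega$ be the set of $d$-chains supported in $Y\cap\{\Phi_\omega<-\delta\}$. Define
\begin{align*}
c^-(\omega)&=\inf\Big\{\max_{|\partial(D+A)|}\Phi_\omega: A\in\mathcal A_\omega\Big\},\\
c^+(\omega)&=\inf\Big\{\max_{|B|}\Phi_\omega:\partial B=D+A,\ A\in\mathcal A_\omega\Big\},
\end{align*}
with $\max\emptyset=-\infty$ and $\inf\emptyset=+\infty$. By \eqref{mono}, the classes $\mathcal A_\omega$ grow with $\omega$ and both functions are nonincreasing on $I$.

\begin{lem}\label{dich}
For each $\omega\in I$ we have $c^-(\omega)\le-3\delta$ and $c^+(\omega)\ge3\delta$. Moreover, $c^-(\omega)\ge-K-1$ or $c^+(\omega)\le K$.
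\end{lem}

\begin{proof}
The first bound follows by taking $A=0$.

For the second, let $S^+=Y^+\cap\partial B_r$ and $S^d=Y^-\cup\{\infty\}$. Define a continuous map $\pi:Y\setminus S^+\to S^d$ by
\[
\pi(v)=\frac{v^-}{r-\|v^+\|}\quad\text{if }\|v^+\|<r,\qquad\pi(v)=\infty\quad\text{otherwise}.
\]
The chain $\pi D$ generates $H_d(S^d,S^d\setminus\{0\})$. Since $\Phi_\omega\ge0$ on $\pi^{-1}(0)$, the chain $\pi A$ avoids $0$ for every $A\in\mathcal A_\omega$. Therefore a chain $B$ with $\partial B=D+A$ cannot avoid $S^+$, and $c^+(\omega)\ge3\delta$.

Suppose that $c^-(\omega)<-K-1$ and $d\ge1$. Choose $A\in\mathcal A_\omega$ with $\Phi_\omega<-K-1$ on $|\partial(D+A)|$. By Lemma \ref{fill}, $\partial(D+A)=\partial A'$ for some $A'\in\mathcal A_\omega$. Then $D+A+A'$ is a cycle in $\{\Phi_\omega\le0\}$. A second use of Lemma \ref{fill} gives $c^+(\omega)\le K$. If $d=0$, apply that lemma to the cycle formed by the points $0$ and $T\varphi$, with $T$ large.
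\end{proof}

\begin{lem}\label{trick}
There is $C_1$, independent of $M$, $\varepsilon$, $Y$ and $L\ge1$, with the following property. For all $\omega\in I$ outside a set of measure at most $C_1/L$, the restriction $\Phi_\omega|_Y$ has a critical point $v\ne0$ with
\begin{equation}\label{bd}
\int w\big(|\nabla v|^2+\Lambda_M(v)\big)\le C_1LE.
\end{equation}
\end{lem}

\begin{proof}
Put $m=LE$. The nonincreasing functions $\max\{c^-,-K-2\}$ and $\min\{c^+,K+1\}$ have total variation at most $CE$. Hence, outside a set of measure at most $C/L$, both are differentiable with derivative at least $-m$. Fix such an $\omega$ in the interior of $I$. By Lemma \ref{dich} we can choose a sign so that $b=c^\pm(\omega)$ satisfies $3\delta\le|b|\le K+1$ and
\begin{equation}\label{slope}
c^\pm(\omega-t)\le b+(m+1)t\qquad\text{for small }t>0.
\end{equation}

By Lemma \ref{point}, $\Psi$ is coercive on $Y$. So the set
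\[
\mathcal K=\{v\in Y:\Psi(v)\le m+3,\ \Phi_\omega(v)=b\}
\]
is compact. Suppose that it contains no critical point of $\Phi_\omega|_Y$. Then there is a smooth vector field on $Y$, with compact support in $\{|\Phi_\omega-b|<\delta\}$, along which the derivative of $\Phi_\omega$ is nonpositive everywhere and negative on $\mathcal K$. Let $\eta$ be its time-one map. By compactness there is $\tau>0$ such that
\begin{equation}\label{def}
\Phi_\omega(\eta(v))\le b-\tau\qquad\text{if }\Psi(v)\le m+3\text{ and }\Phi_\omega(v)\le b+\tau.
\end{equation}

Take $t>0$ small, with $(m+2)t\le\tau$. By \eqref{slope} there is a competitor $Z$ for $c^\pm(\omega-t)$, of the form $B$ or $\partial(D+A)$, such that
\[
\Phi_\omega+t\Psi\le b+(m+2)t\qquad\text{on }|Z|.
\]
It is also a competitor for $c^\pm(\omega)$. At each point of $|Z|$, either $\Phi_\omega\le b-t$ or \eqref{def} applies. So $\Phi_\omega\le b-t$ on $|\eta Z|$.

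The chain $\eta Z$ is again a competitor for $c^\pm(\omega)$. Indeed, for $c^+$ the flow fixes $|D+A|$. For $c^-$ the trace of $Z$ under the flow belongs to $\mathcal A_\omega$ and can be added to $A$. This contradicts the definition of $b$.

Thus $\mathcal K$ contains a critical point $v$, and $v\neq0$ because $b\ne0$. From $\langle\Phi_\omega'(v),v\rangle=0$ we get
\[
b=\int w\big(\tfrac12v\gamma(x,v)-\Gamma(x,v)\big),\qquad\int w|\nabla v|^2=\int wv\gamma(x,v).
\]
Since $|b|+\Psi(v)\le CLE$, Lemma \ref{point} now yields \eqref{bd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix $L\ge1$. Then fix $M$ so large that the preceding lemmas apply, Lemma \ref{remove} being used with $C_1L$ in place of $L$.

For small $\varepsilon$, choose increasing sequences $Y_n^\pm\subset X^\pm$ as above, with dense unions. The set of frequencies that satisfy the conclusion of Lemma \ref{trick} for infinitely many $n$ contains a set $I_\varepsilon$ of measure at least $|I|-C_1/L$. Let $\omega\in I_\varepsilon$. The corresponding critical points are bounded in $X$ by \eqref{bd}, so a subsequence converges weakly to some $v_\varepsilon$. This limit is a critical point of $\Phi_\omega$ on $X$ and satisfies \eqref{bd}. It is nonzero, by Lemma \ref{link}(2) and the compact embedding in $L^\nu(w\,dx)$. Thus
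\[
-\Delta v_\varepsilon-\varepsilon\nabla\langle x\rangle\cdot\nabla v_\varepsilon=\gamma(x,v_\varepsilon),\qquad|v_\varepsilon|_\infty\ge c_M.
\]

Let $\varepsilon_j\to0$. The frequencies that lie in infinitely many $I_{\varepsilon_j}$ again form a set of measure at least $|I|-C_1/L$. Take one of them and pass to the corresponding subsequence. Since $w\ge1$, the functions $v_{\varepsilon_j}$ are bounded in $H^1$, hence in $C^{1,1/2}$. Choose $y_j$ with $|v_{\varepsilon_j}(y_j)|\ge c_M/2$. Along a further subsequence,
\[
V(\cdot+y_j)\to W\in\mathcal H(V)\ \text{ weakly}^*,\qquad v_{\varepsilon_j}(\cdot+y_j)\to v\ne0\ \text{ in }C^1_{\rm loc}.
\]
The limit solves $-\Delta v=\gamma(x,v)$ with potential $W$, and $\int(|\nabla v|^2+\Lambda_M(v))\le C_1LE$. By Lemma \ref{remove}, $|v|\le M$. So $u=f(v)$ is a nontrivial solution of \eqref{e1} with potential $W$.

Since $L$ and $I$ are arbitrary, the first assertion follows. If $V$ is periodic, then $\mathcal H(V)$ consists of the translates of $V$, which gives the second.
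\end{proof}

\section{Multiplicity results}

From now on we assume $(g_2)$ and absorb the frequency into the potential:
\begin{equation}\label{W}
-\Delta v+Wk(v)=h(v),\qquad v\in H^1\cap L^\infty.
\end{equation}
A solution is called \emph{nondegenerate} if the operator
\[
\mathcal L=-\Delta+Q,\qquad Q=Wk'(v)-h'(v),
\]
has trivial kernel in $H^1$. The next lemma uses $k''\ne0$, which is an effect of the quasilinear term.

\begin{lem}\label{nondeg}
Let $W\in L^\infty$ with $0\notin\Sigma(W)$, and suppose that \eqref{W} has a nontrivial solution. Then there are potentials arbitrarily close to $W$ in $L^\infty$ for which \eqref{W} has a nontrivial nondegenerate solution.
\end{lem}

\begin{proof}
Let $v$ be the solution. Choose balls $B'\Subset B$ with $v\ne0$ on $\bar B$. If $\xi\in C_c^1(B)$ and $|\xi|_\infty+|\Delta\xi|_\infty$ is small, then $v+\xi$ solves \eqref{W} for the nearby potential
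\[
W_\xi=\frac{\Delta(v+\xi)+h(v+\xi)}{k(v+\xi)}\quad\text{in }B,\qquad W_\xi=W\quad\text{outside }B.
\]
All the linearized operators that occur below differ from $-\Delta+W$ by a bounded potential vanishing at infinity. So $0$ is not in their essential spectrum.

Call a function \emph{rough} if there is no ball in $B'$ on which it agrees almost everywhere with a continuous function. We first make $W$ rough. Take a set $S$ such that $S$ and its complement both have positive measure in every ball. Cutting off a Newtonian potential of $\mathbf 1_{S\cap B}$, we get $\xi_0\in C_c^1(B)$ with $\Delta\xi_0$ bounded and equal to $\mathbf 1_S$ in $B'$. The function $W_{t\xi_0}k(v+t\xi_0)$ differs from $Wk(v)+t\Delta\xi_0$ by a continuous function. On a given ball in $B'$, the latter has a continuous representative for at most one $t$. Considering rational balls, we see that $W_{t\xi_0}$ is rough for all but countably many small $t$.

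So we may assume that $W$ is rough. Then $W_\xi$ is rough for small $\xi\in C_c^\infty(B')$. By induction, it is enough to show that such perturbations can lower $\dim\ker\mathcal L$ when it is positive.

Let $0\ne\phi\in\ker\mathcal L$. For $\xi\in C_c^\infty(B')$, let $\mathcal L_t=-\Delta+Q_t$ be the linearization at $v+t\xi$ with potential $W_{t\xi}$. The curve $t\mapsto Q_t\in L^\infty$ is differentiable at $0$, with derivative
\[
\dot Q=\frac{k'}k(\Delta\xi-Q\xi)+(Wk''-h'')\xi,
\]
where $k$, $h$ and their derivatives are evaluated at $v$. Hence $\int\dot Q\phi^2=\int\xi T$, with
\[
T=(\Delta-Q)\Big(\frac{k'}k\phi^2\Big)+(Wk''-h'')\phi^2.
\]
Recall that $v,\phi\in C^1$, $\Delta v=Wk-h$ and $\Delta\phi=(Wk'-h')\phi$. Expanding, we find that up to a continuous function on $B'$, $T$ equals
\[
W\phi^2\Big[\Big(\frac{k'}k\Big)'k+\frac{2k'^2}k-\frac{k'^2}k+k''\Big]=2k''(v)\,\phi^2\,W.
\]
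Here $k''(v)\ne0$ by Proposition \ref{p1}. By unique continuation, $\phi$ has no zero on some ball in $B'$. Since $W$ is rough, $T$ is not zero almost everywhere, and we can choose $\xi$ with $\int\dot Q\phi^2\ne0$.

As $t\to0$, the distance from normalized elements of $\ker\mathcal L_t$ to $\ker\mathcal L$ tends to $0$. Hence $\dim\ker\mathcal L_t\le\dim\ker\mathcal L$ for small $t$. If equality held along a sequence of nonzero $t\to0$, there would be $\phi_t\in\ker\mathcal L_t$ with $\phi_t\to\phi$ in $L^2$. Dividing $\int(Q_t-Q)\phi_t\phi=0$ by $t$ would give $\int\dot Q\phi^2=0$, a contradiction.
\end{proof}

\begin{lem}\label{glue}
Let $v_*$ be a nondegenerate solution of \eqref{W} with potential $W_*\in L^\infty$, and let $l\in\mathbb N$. Let $W_n$ be bounded in $L^\infty$, with $\inf_n\dist(0,\Sigma(W_n))>0$. Suppose that the points $y_n^1,\dots,y_n^l$ satisfy
\[
|y_n^i-y_n^j|\to\infty\quad(i\ne j),\qquad W_n(\cdot+y_n^j)\to W_*\ \text{ weakly}^*.
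\]
Then for large $n$ equation \eqref{W} with potential $W_n$ has a solution $v_n$, and $|f(v_n)|_2^2\to l\,|f(v_*)|_2^2$.
\end{lem}

\begin{proof}
Replace $h$ outside $[-R,R]$, where $R=|v_*|_\infty+1$, by its affine $C^1$ continuation. Then $k'$ and $h'$ are bounded and uniformly continuous. So the maps
\[
F_n:H^1\to H^{-1},\qquad F_n(v)=-\Delta v+W_nk(v)-h(v),
\]
are $C^1$, and the $F_n'$ have a common modulus of continuity.

Put $z_n=\sum_jv_*(\cdot-y_n^j)$. Since $k$ and $h$ are Lipschitz and vanish at $0$,
\[
F_n(z_n)=\sum_jF_n\big(v_*(\cdot-y_n^j)\big)+o(1)\qquad\text{in }H^{-1}.
\]
The $j$-th term is a translate of $(W_n(\cdot+y_n^j)-W_*)k(v_*)$, which tends to $0$ in $H^{-1}$. So $F_n(z_n)\to0$.

Next write
\[
F_n'(z_n)=-\Delta+W_n+b_n,\qquad b_n=W_n(k'(z_n)-1)-h'(z_n).
\]
The functions $b_n$ are bounded, and they are uniformly small far from the points $y_n^j$. Suppose that $\|\phi_n\|_{H^1}=1$ and $F_n'(z_n)\phi_n\to0$ along a subsequence. Every weak limit of $\phi_n(\cdot+y_n^j)$ lies in the kernel of the linearization at $v_*$, so it is $0$. Hence $b_n\phi_n\to0$ in $L^2$, and $(-\Delta+W_n)\phi_n\to0$ in $H^{-1}$. This contradicts the assumption on $\Sigma(W_n)$. The symmetric operators $F_n'(z_n)$ therefore have uniformly bounded inverses for large $n$.

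The contraction principle now gives zeros $v_n$ of $F_n$ with $\|v_n-z_n\|_{H^1}\to0$. By elliptic estimates $v_n-z_n\to0$ uniformly. So $|v_n|\le R$ for large $n$, and $v_n$ solves \eqref{W}. The last claim holds because $f$ is Lipschitz.
\end{proof}

Let $\mathcal H_\infty(V)$ be the set of weak$^*$ limits of $V(\cdot+y_n)$ with $|y_n|\to\infty$. It is nonempty, weakly$^*$ closed and invariant under translations. We also recall that on bounded subsets of $L^\infty$ the weak$^*$ topology is metrizable and is defined by test functions in $C_c(\R^N)$.

\begin{proof}[Proof of Theorem \ref{t2}]
Let $I$ be a compact interval with rational endpoints and let $m\in\mathbb N$. Let $\mathcal G_{I,m}$ be the set of $P\in\mathcal P$ such that either $I$ meets $\Sigma(V_0+P)$, or for each $\omega\in I$ problem \eqref{e1} with potential $V_0+P$ has a solution with $|u|_2\ge m$. Property $(*)$ holds on the intersection of these countably many sets. So it suffices to show that every nonempty open set $\mathcal O\subset\mathcal P$ contains an interior point of $\mathcal G_{I,m}$.

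This is clear if $I$ meets $\Sigma(V_0+P)$ for all $P\in\mathcal O$. Otherwise choose $P$ and $\epsilon>0$ such that $\mathcal O$ contains the ball of radius $2\epsilon$ about $P$, and $V=V_0+P$ satisfies $\dist(I,\Sigma(V))>3\epsilon$. Let $\mathcal W$ be the set of potentials $W$ with
\[
|W|_\infty\le|V|_\infty+\max_{\omega\in I}|\omega|+2\epsilon,\qquad\dist(0,\Sigma(W))\ge\epsilon.
\]

Fix $\omega\in I$. Apply Theorem \ref{t1} to an element of $\mathcal H_\infty(V)$, and recall Lemma \ref{hull}. We get $\omega'$ with $|\omega'-\omega|<\epsilon/2$ and $V_\infty\in\mathcal H_\infty(V)$ such that \eqref{W} with potential $V_\infty-\omega'$ has a nontrivial solution. By Lemma \ref{nondeg} there is a potential
\[
W_*=V_\infty-\omega+P_*,\qquad|P_*|_\infty<\epsilon,
\]
with a nondegenerate solution $v_*\ne0$. Choose $l_\omega$ with $l_\omega|f(v_*)|_2^2>m^2$.

By Lemma \ref{glue} and a contradiction argument, there are a number $R_\omega$ and finitely many $\chi_i\in C_c(\R^N)$ with the following property. Suppose that $W\in\mathcal W$ and that $l_\omega$ points $y^j$, at mutual distance at least $R_\omega$, satisfy
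\begin{equation}\label{nb}
\Big|\int\big(W(\cdot+y^j)-W_*\big)\chi_i\Big|<1\qquad\text{for all }i,j.
\end{equation}
Then \eqref{W} has a solution with $|f(v)|_2\ge m$.

Approximate $P_*$ weakly$^*$ by functions in $C_c(\R^N)$, and use that $V_\infty\in\mathcal H_\infty(V)$. We find $P_\omega\in C_c(\R^N)$ with $|P_\omega|_\infty\le\epsilon$, and an unbounded set $Z_\omega\subset\R^N$, such that
\[
\Big|\int\big(V(\cdot+y)+P_\omega-\omega-W_*\big)\chi_i\Big|<\frac12\qquad\text{for all }i\text{ and }y\in Z_\omega.
\]
Enlarge $R_\omega$ so that $P_\omega$ and all $\chi_i$ are supported in $\{|x|<R_\omega\}$. Choose $\delta_\omega\in(0,\epsilon)$ with $4\delta_\omega|\chi_i|_1\le1$ for all $i$.

Finitely many of the intervals $(\omega-\delta_\omega,\omega+\delta_\omega)$ cover $I$. Let their centres be $\omega_1,\dots,\omega_n$. For each $a\le n$ pick $l_{\omega_a}$ points $y_a^j\in Z_{\omega_a}$, in such a way that all the chosen points are at mutual distance greater than $2\max_aR_{\omega_a}$. Put
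\[
P'=\sum_{a,j}P_{\omega_a}(\cdot-y_a^j).
\]
Then $|P'|_\infty\le\epsilon$. If $\mathcal P$ does not contain $C_c(\R^N)$, extend $P'$ periodically from a cube of integer side that contains all the balls $\{|x-y_a^j|\le R_{\omega_a}\}$. In either case $P+P'\in\mathcal O$.

Let $P''\in\mathcal P$ satisfy $|P''-P-P'|_\infty<\min_a\delta_{\omega_a}$, and let $\omega\in I$. Choose $a$ with $|\omega-\omega_a|<\delta_{\omega_a}$. Then $W=V_0+P''-\omega$ belongs to $\mathcal W$, and it satisfies the inequalities \eqref{nb} associated with $\omega_a$ at the points $y_a^j$. Hence $P''\in\mathcal G_{I,m}$, and $P+P'$ is the required interior point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Prescribe continuous functions bounded by $\epsilon$ on finitely many unit cubes. With positive probability, the $\xi_j$ approximate this pattern uniformly to a given accuracy. By independence, almost surely they do so on infinitely many translates of those cubes. Using a countable dense family of patterns, we conclude that almost surely
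\[
\mathcal H_\infty(V)\supset\{V_0+P:|P|_\infty\le\epsilon\}.
\]

Fix such a realization and any $\omega\notin\Sigma(V)$. By Lemma \ref{hull}, $\omega\notin\Sigma(V_0)$. Theorem \ref{t1} for $V_0$, applied at a frequency close to $\omega$, and Lemma \ref{nondeg} give $P$ with $|P|_\infty<\epsilon$ such that $W_*=V_0+P-\omega$ has a nondegenerate solution $v_*\ne0$. This $W_*$ is a weak$^*$ limit of translates of $V-\omega$ along a sequence tending to infinity. So Lemma \ref{glue} applies to $W_n=V-\omega$ for every $l$. It gives solutions $u=f(v)$ of \eqref{e1} with $|u|_2^2\ge\frac l2|f(v_*)|_2^2$, which proves $(*)$.
\end{proof}

\end{document}
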